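\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title{Tangent lines to space curves and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bolognesi and Pirola states that the general tangent line to a locally toric curve in $\bP^3$ has no second point on the curve. We give a short proof, based on the residue theorem, for curves with one branch through each point, and more generally under a mild condition on the branches that meet. Some such condition is necessary: we construct a locally toric curve of genus one whose general tangent line does meet it again. The theorem as printed is therefore false, and a question asked by Terracini in 1932 has an affirmative answer.
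\end{abstract}

\section*{Introduction}

Let $C$ be a compact connected Riemann surface and let $\phi:C\to\bP^3$ be a morphism whose image lies in no plane. The curve $\phi(C)$ is called \emph{tangentially degenerate} if its general tangent line meets it at a second point. Terracini \cite{Te} asked whether such curves exist. Kaji \cite{K1} gave a negative answer for unramified $\phi$. Bolognesi and Pirola \cite{BP}, and later Kaji \cite{K2}, allowed some ramification. We consider the class introduced in \cite{BP}, in the form used in the proofs of that paper.

\begin{definition}
Let $t$ be a local parameter at $p\in C$. In suitable affine coordinates centred at $\phi(p)$ we have
\begin{equation}\label{branch}
\phi=(f_1,f_2,f_3),\qquad f_j(t)=t^{a_j}+\text{higher terms},\qquad 0<a_1<a_2<a_3 .
\end{equation}
The $a_j$ are the \emph{orders} at $p$. The first axis is the \emph{tangent line} of the branch at $p$, and the plane of the first two axes is its \emph{osculating plane}. The morphism $\phi$ is \emph{locally toric} if $\gcd(a_1,a_2,a_3)=1$ at every point of $C$.
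\end{definition}

\begin{theorem}\label{main}
Let $\phi:C\to\bP^3$ be locally toric and birational onto its image. Assume that
\begin{itemize}
\item[$(*)$] if $p\neq p'$ and $\phi(p)=\phi(p')$, then the tangent line of the branch at $p'$ is not contained in the osculating plane of the branch at $p$.
\end{itemize}
Then the general tangent line meets $\phi(C)$ only at its point of contact. Condition $(*)$ is empty if $\phi$ is injective, and it can be omitted if $C$ is rational.
\end{theorem}

We follow Kaji's plan: first find a place where the second point falls onto the point of contact, then exclude this by a local computation. In \cite{BP}, which follows \cite{K1}, the first step uses a subsheaf of the bundle of principal parts, Atiyah's description of its extension class, and a splitting criterion for ruled surfaces. Here it is the residue theorem for one explicit differential, which can be seen as a concrete form of Kaji's non-splitting argument. The second step becomes a limit computation for three functions. It keeps the use of Rolle's theorem from \cite[Lemma 1.1]{BP}, found independently by Elkies (see the appendix to \cite{BP}).

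Theorem 0.3 of \cite{BP} is stated without $(*)$. Its proof finds a pair of points of $C$ with the same image in $\bP^3$ (Corollary 2.6), and then treats this pair as a point of the diagonal of $C\times C$ (proof of Proposition 2.7). That step is valid for injective $\phi$, a case which Theorem \ref{main} covers in full. We do not prove the unrestricted statement, because it is false.

\begin{theorem}\label{example}
There are a complex curve $C$ of genus one and a locally toric morphism $\phi:C\to\bP^3$, birational onto its image, such that $\phi(C)$ is tangentially degenerate. Each branch is smooth or is an ordinary cusp, with orders $(2,3,4)$ or $(2,3,5)$.
\end{theorem}

This also disproves Conjecture 0.6 of \cite{BP}. As far as we know, no example in characteristic zero was known before (compare \cite{BV}). In positive characteristic there are many, including curves on which an automorphism gives the second point \cite{EH,Fu}. Ours is of that kind, and is lifted from characteristic $13$.

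Section 1 contains the local computation and Section 2 the proof of Theorem \ref{main}. The example is built in Section 3, which the first two sections do not use.

\section{Tangent lines to one branch}

\subsection{An elementary lemma}

The lemma and its proof are those of Bolognesi and Pirola.

\begin{lemma}\label{rolle}
Let $0<a_1<a_2<a_3$ be integers with $\gcd(a_1,a_2,a_3)=1$. If $k,\mu\in\bC$ satisfy $k^{a_j}=1+\mu a_j$ for $j=1,2,3$, then $k=1$.
\end{lemma}

\begin{proof}
The function $1+\mu x$ has at most one zero, so $k\ne0$. The real function $|k|^{2x}-|1+\mu x|^2$ vanishes at $0,a_1,a_2,a_3$. By Rolle's theorem its third derivative $(2\log|k|)^3|k|^{2x}$ has a zero, so $|k|=1$. Now the polynomial $|1+\mu x|^2-1$ has four zeros, so $\mu=0$. Thus $k^{a_j}=1$ for all $j$, and $k=1$.
\end{proof}

\subsection{Branches with coprime orders}

\begin{proposition}\label{local}
Consider a branch \eqref{branch} with $\gcd(a_1,a_2,a_3)=1$. If $u\ne0$ and $v\ne u$ are small enough, then $\phi(v)$ is not on the tangent line at $\phi(u)$.
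\end{proposition}

\begin{proof}
Otherwise there is a sequence of such pairs $(u,v)\to(0,0)$ for which the three numbers
$$R_j=\frac{f_j(v)-f_j(u)}{uf_j'(u)}$$
are equal. Put $z=v/u\neq1$. We may assume that $z$ tends to some $k\in\bC\cup\{\infty\}$. If $k=\infty$, then $R_j\sim z^{a_j}/a_j$, so eventually $R_1\ne R_2$. Hence $k$ is finite.

As a function of $(u,z)$, $R_j$ is holomorphic near $\{0\}\times\bC$ and equals $(z^{a_j}-1)/a_j$ for $u=0$. So the numbers $(k^{a_j}-1)/a_j$ are equal, and $k=1$ by Lemma \ref{rolle}. But along $z=1$ we have $R_j=0$ and $\partial R_j/\partial z=1$. Therefore
$$\frac{R_j-(z-1)}{(z-1)^2}\longrightarrow\frac{a_j-1}{2}\qquad\text{as }(u,z)\to(0,1),$$
and again $R_1\neq R_2$ eventually.
\end{proof}

\section{Reduction by residues}

\begin{proposition}\label{global}
Let $X$ be a compact connected Riemann surface and let $P,Q:X\to\bP^3$ be morphisms, with $P$ not constant. Suppose that for general $x$ the point $Q(x)$ is on the tangent line to $P(X)$ at $P(x)$. Then $P(x)=Q(x)$ for some $x\in X$.
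\end{proposition}

\begin{proof}
Suppose not. The planes containing one of the lines $\overline{P(x)Q(x)}$ form a family of dimension at most two. So if we put a general plane at infinity, $P$ and $Q$ become triples of meromorphic functions that are never at infinity together. The hypothesis says that there is a meromorphic differential $\omega$ on $X$ with
$$dP_j=(P_j-Q_j)\,\omega,\qquad j=1,2,3 .$$
If $P(x)$ is finite, some $P_j-Q_j$ is nonzero or infinite at $x$, so $\omega$ is holomorphic there. If $P(x)$ is at infinity, some $P_j$ has a pole at $x$, of order $m>0$ say, while $Q_j$ is finite. Then $\omega$ has residue $-m$ at $x$. The second case does occur, since $P$ is not constant. The residues of $\omega$ thus have a negative sum, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D\subset C\times C$ be the constructible set of pairs $(p,p')$ such that $\phi(p)$ is a smooth point of $\phi(C)$ and $\phi(p')$ is another point of its tangent line. Suppose that $D$ is infinite. Normalizing a curve in its closure, we get $(\psi,\psi'):X\to C\times C$ with general value in $D$. The map $\psi$ is not constant, since a line meets $\phi(C)$ in finitely many points. Put $P=\phi\circ\psi$ and $Q=\phi\circ\psi'$.

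By Proposition \ref{local}, $\psi(x)\neq\psi'(x)$ for every $x\in X$. For rational $C$ this is absurd, because every curve in $\bP^1\times\bP^1$ meets the diagonal. In general Proposition \ref{global} gives a point $x$ with $P(x)=Q(x)$. For injective $\phi$ the proof is complete.

Otherwise put $p=\psi(x)$ and $p'=\psi'(x)$, use the coordinates \eqref{branch} at $p$, and let $u=t\circ\psi$. Near $x$ there is a meromorphic function $R$ with
$$Q_j=f_j(u)+R\,uf_j'(u)=u^{a_j}\bigl(1+a_jR+o(1+|R|)\bigr).$$
At $x$ the function $R$ has a finite or infinite limit, and $1+a_1R$ and $1+a_2R$ cannot both tend to zero. Hence $Q_3/Q_j\to0$ for $j=1$ or $j=2$. The tangent line of the branch at $p'$ is the limit of the chords from the origin to $Q$. So it lies in the osculating plane at $p$, contrary to $(*)$.
\end{proof}

\section{A tangentially degenerate curve}

We look for an elliptic curve on which the second point is a translate of the point of contact. This leads to equation \eqref{fe} below, which is of the type studied by Krichever and Zabrodin \cite{KZ} for the Toda lattice; we use none of their results. Its Laurent coefficients give eleven equations in eleven unknowns, and we solve these first.

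\subsection{A system of equations over $\bZ_{13}$}

The unknowns are $T,\alpha,\beta,q,\rho_1,\dots,\rho_7$. Put
$$h(x)=T^x+\alpha x+\beta,\qquad(\delta_1,\dots,\delta_7)=(0,0,1,1,1,1,3).$$
For all $n\in\bZ$ define $\rho_n,\delta_n,c_n$ by
$$\rho_{n+7}=\rho_n,\qquad\delta_{n+7}=\delta_n+4,\qquad c_0=1,\qquad c_n=q^{\delta_n}\rho_nc_{n-1}.$$
Then $c_{n+7}=c_7q^{4n}c_n$. For $N\in\bZ$ let
$$S_N=\sum_{n+m=N}q^{m(m-1)/2}\,c_n\,h(4n-7m).$$

\begin{lemma}\label{hensel}
The equations $S_N=0$, $N\in\bZ$, have a common solution in $\bZ_{13}$ in which $q\ne0$, the $\rho_n$ are units, and $(T,\alpha,\beta,q)\equiv(-2,3,-1,0)\pmod{13}$.
\end{lemma}

\begin{proof}
The substitution $(n,m)\mapsto(n+7,m+4)$ gives $S_{N+11}=c_7q^{4N+6}S_N$. So it is enough to treat $0\le N\le10$.

In $S_N$ the monomial $q^{m(m-1)/2}c_n$ of index $n$ multiplies $h(11n-7N)$. Its ratio to the monomial of index $n-1$ is $q^{n+\delta_n-N}\rho_n$. The sequence $n+\delta_n$ is strictly increasing, and for $n=0,\dots,8$ its values are
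$$-1,\ 1,\ 2,\ 4,\ 5,\ 6,\ 7,\ 10,\ 12 .$$
Divide $S_N$ by its first monomial of lowest degree in $q$. The result is a power series $F_N$ in $q$ with coefficients in $\bZ[\alpha,\beta,T^{\pm1},\rho_1^{\pm1},\dots,\rho_7^{\pm1}]$. For the seven values $N=n+\delta_n$ with $1\le n\le 7$, we find
\begin{equation}\label{seven}
F_N=h(x_n)\rho_n+h(x_n-11)+O(q),\qquad x_n=4n-7\delta_n .
\end{equation}
The other four series are
\begin{equation}\label{four}
\begin{aligned}
F_0&=h(0)+q\,\bigl(h(11)\rho_1+h(-11)/\rho_7\bigr)+O(q^2),\\
F_3&=h(1)+q\,\bigl(h(12)\rho_3+h(-10)/\rho_2\bigr)+O(q^2),\\
F_9&=h(3)+q\,h(14)\rho_7+O(q^2),\\
F_8&=h(10)+q\,h(-1)/\rho_6+O(q^2).
\end{aligned}
\end{equation}

Now compute modulo $13$ at $(T,\alpha,\beta,q)=(-2,3,-1,0)$, so that $h(x)=(-2)^x+3x-1$. We have $h(0)=h(1)=h(3)=0$ and $h(10)=1053=81\cdot13$, so the series \eqref{four} vanish. The series \eqref{seven} vanish for the values of $\rho_n$ in this table:
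$$\begin{array}{c|ccccccc}
n&1&2&3&4&5&6&7\\ \hline
x_n&4&8&5&9&13&17&7\\
h(x_n)&1&6&8&8&10&5&9\\
h(x_n-11)&11&11&6&3&9&3&9\\
\rho_n&2&9&9&11&3&2&12
\end{array}$$
The remaining values of $h$ in \eqref{four} are
$$h(11)=h(-10)=12,\quad h(-11)=3,\quad h(12)=10,\quad h(14)=6,\quad h(-1)=2 .$$
So the Jacobian matrix of \eqref{four} with respect to $(\beta,\alpha,T,q)$ is
$$\begin{pmatrix}1&0&0&8\\1&1&1&9\\1&3&12&7\\1&10&2&1\end{pmatrix},$$
with determinant $10$. At $q=0$ the series \eqref{four} do not depend on the $\rho_n$, and the Jacobian matrix of \eqref{seven} with respect to the $\rho_n$ is diagonal with entries $h(x_n)\neq0$. The full Jacobian matrix is therefore invertible modulo $13$. By Hensel's lemma in several variables, this simple zero modulo $13$ lifts to a zero of the eleven series in $\bZ_{13}$.

Suppose that the lift has $q=0$. Then $h(0)=h(1)=0$ gives $\beta=-1$ and $\alpha=1-T$. Next $0=h(3)=(T-1)^2(T+2)$ gives $T=-2$. But then $F_8=h(10)=1053\ne0$. Hence $q\neq0$.
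\end{proof}

\subsection{Theta functions}

Fix such a solution, and let $K$ be the completion of an algebraic closure of $\mathbb Q_{13}$. We use two facts from Tate's theory \cite{Ro}.
\begin{itemize}
\item The $q$-periodic meromorphic functions on $K^*$ form the function field of an elliptic curve $E$ with $E(K)=K^*/q^{\bZ}$.
\item A nonzero Laurent series converging on $K^*$ and satisfying $g(w/q)=cw^dg(w)$ has $d$ zeros modulo $q^{\bZ}$, counted with multiplicity.
\end{itemize}
The valuation of $c_n$ grows quadratically in $n$, so the following series converge on $K^*$:
$$\vartheta(w)=\sum_m q^{m(m-1)/2}w^{4m},\qquad
\tilde\vartheta(w)=\sum_m q^{m(m-1)/2}T^{-7m}w^{4m},$$
$$g_j(w)=\sum_n c_nq^{-jn}w^{4n-7j}\qquad(j\in\bZ).$$
Choose $i,s\in K$ with $i^2=-1$ and $s^4=q$. Substituting in the series, we get
\begin{equation}\label{sym}
g_j(iw)=i^jg_j(w),\qquad g_j(w/s)=s^{7j}w^7g_{j+1}(w),\qquad g_{j+4}=c_7q^{-7j-28}g_j .
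\end{equation}
In particular $g_j(w/q)=c_7q^{-28}w^{28}g_j(w)$ for all $j$. Hence
$$\Phi=(g_0:g_1:g_2:g_3):E\to\bP^3$$
is a morphism of degree $d\le28$. Its image lies in no plane, because the exponents of $g_0,\dots,g_3$ belong to different classes modulo $4$.

\begin{proposition}\label{tangent}
For general $w$, the point $\Phi(Tw)$ is on the tangent line at $\Phi(w)$ and is different from $\Phi(w)$.
\end{proposition}

\begin{proof}
Write $\partial=w\,d/dw$. We claim that each $g_j$ satisfies
\begin{equation}\label{fe}
\tilde\vartheta(w)\,g(Tw)+\alpha\,\vartheta\,\partial g+\bigl(\beta\vartheta-\tfrac74\alpha\,\partial\vartheta\bigr)g=0 .
\end{equation}
For $g=w^r$ the left side is $\sum_m q^{m(m-1)/2}h(r-7m)w^{r+4m}$. So for $g=g_j$ it involves only the powers $w^{4N-7j}$, with coefficients
$$\sum_{n+m=N}q^{m(m-1)/2-jn}\,c_n\,h\bigl(4n-7(m+j)\bigr)=q^{-jN-j(j-1)/2}\,S_{N+j}=0 .$$
This proves the claim. For general $w$ the vectors $(g_j(w))_j$ and $(\partial g_j(w))_j$ are independent and span the tangent line. By \eqref{fe} the vector $(g_j(Tw))_j$ is a combination of them, and the coefficient of the second is nonzero because $\alpha\ne0$.
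\end{proof}

\subsection{The branches of the curve}

\begin{proposition}\label{orders}
At every point of $E$, either $a_1=1$ or the orders of $\Phi$ are $(2,3,4)$ or $(2,3,5)$.
\end{proposition}

\begin{proof}
Put $\epsilon=a_1+a_2+a_3-6\geq0$. By the Pl\"ucker formula, the sum of $\epsilon$ over a curve of genus one is $4d$, which here is at most $112=16\cdot7$. By \eqref{sym}, the sixteen translations by points of $E[4]=\langle i,s\rangle$ are induced by projectivities, so they preserve $\epsilon$. The units $T^4\equiv3$ and $T^8\equiv9$ are not in $q^{\bZ}$. Thus $w$, $Tw$ and $T^2w$ lie in three different orbits, and
\begin{equation}\label{weight}
\epsilon(w)+\epsilon(Tw)+\epsilon(T^2w)\le7 .
\end{equation}

Next we compare the orders at a point $w_0$ and at $Tw_0$. Let $V$ be the span of $g_0,\dots,g_3$. If $l_0$ is the least vanishing order of a member of $V$ at $w_0$, the others are $l_0+a_j(w_0)$. By Jacobi's triple product formula the zeros of $\vartheta$ are simple, so its order $e$ at $w_0$ is $0$ or $1$.

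Let $g\in V$ have order $l$ at $w_0$. The sum of the last two terms of \eqref{fe} has order at least $l+e-1$. Its coefficient in that degree is a nonzero multiple of $l-7e/4$, which cannot vanish for $l>0$. Hence there is an integer $\nu$, independent of $g$, such that
$$\operatorname{ord}_{Tw_0}g\ge l+\nu,\qquad\text{with equality if }l>0 .$$
Suppose that $a_k(w_0)=k$, where $k=2$ or $3$. Then the vanishing orders at $Tw_0$ are all at least $l_0+\nu$, and they include $l_0+\nu+1,\dots,l_0+\nu+k$. It follows that $a_{k-1}(Tw_0)=k-1$.

Now suppose that $a_1(T^2w)\ge2$. By the previous paragraph $a_2(Tw)\ge3$, and then $a_3(w)\ge4$. So $\epsilon(Tw)\ge2$ and $\epsilon(w)\ge1$, and \eqref{weight} gives $\epsilon(T^2w)\le4$. The only triples with $a_1\geq2$ and $\epsilon\le4$ are $(2,3,4)$ and $(2,3,5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $C$ be the normalization of $\Phi(E)$, and write $\Phi=\phi\circ\pi$ with $\pi:E\to C$. The orders of $\Phi$ are those of $\phi$ multiplied by the ramification index of $\pi$. They are coprime by Proposition \ref{orders}, so $\pi$ is unramified. Hence $C$ has genus one and $\phi$ has the same orders as $\Phi$. By Proposition \ref{tangent}, $\phi(C)$ is tangentially degenerate. All these properties are algebraic, and $K$ is isomorphic to $\bC$ as a field, so they hold for a complex curve.
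\end{proof}

\begin{remark}
In the example the pairs $(w,Tw)$ form the graph of a translation, which misses the diagonal. The coincidences required by Proposition \ref{global} all occur between distinct branches. Our results leave open whether a tangentially degenerate curve can be rational or have one branch through each point, once the orders are allowed a common factor. We also make no claim about unramified morphisms that fail $(*)$, and we have not examined how \cite{K1,K2} treat points with several branches.
\end{remark}

\end{document}
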